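\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Lengths of toric Fano varieties of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ascending chain condition fails for lengths of klt Fano varieties of Picard number one in every dimension $n\geq 10$. The counterexamples are toric and are not $\Qq$-factorial. Thus $\Qq$-factoriality cannot be removed from the ACC conjecture of Fujino and Ishitsuka, nor from their theorem on toric varieties. On the other hand, we extend that theorem to all toric log Fano pairs of Picard number one whose class groups have bounded rank.
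\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$. A set of real numbers satisfies the ACC (resp.\ the DCC) if it contains no infinite strictly increasing (resp.\ strictly decreasing) sequence.

\medskip

\noindent\textbf{Lengths of extremal rays}. A Fano variety of Picard number one has a single extremal ray. Two numbers measure the size of the anticanonical class on this ray. One is defined by curves, and the other by line bundles.

\begin{defn}
Let $(X,B)$ be a projective lc pair such that $H:=-(K_X+B)$ is ample. Its \emph{length} is
$$l(X,B):=\min\{H\cdot C\mid C\subset X\text{ is a curve}\}.$$
Its \emph{Fano index} $\iota(X,B)$ is the largest real number $\iota$ such that $H\sim_{\Rr}\iota M$ for some Cartier divisor $M$. We omit $B$ when $B=0$.
\end{defn}

Hacon, M\textsuperscript{c}Kernan, and Xu proved that Fano indices satisfy the ACC in each dimension, with no $\Qq$-factoriality assumption \cite[Corollary 1.10]{HMX14}. Fujino and Ishitsuka conjectured the ACC for lengths of $\Qq$-factorial lc Fano varieties of Picard number one and fixed dimension \cite[Conjecture 1.3]{FI13}. They proved it for $\Qq$-factorial toric varieties, and Mayanskiy proved it for surfaces \cite{May14}.

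The definition of the length does not need $\Qq$-factoriality, and extremal contractions exist without it. In view of the result on Fano indices, it is natural to ask whether Picard number one is enough. We show that it is not, even for toric varieties.

\begin{thm}[\textbf{Main Theorem}]\label{thm: main}
For any integer $n\geq 10$, the lengths of $n$-dimensional toric Fano varieties of Picard number one do not satisfy the ACC. More precisely, for every sufficiently large odd integer $R$, there is a sequence $X_1,X_2,\dots$ of such varieties with
$$l(X_1)<l(X_2)<\cdots,\qquad \lim_{i\to\infty}l(X_i)=\frac{1}{9R},\qquad \lim_{i\to\infty}\iota(X_i)=0.$$
\end{thm}

Toric Fano varieties are klt. So Theorem \ref{thm: main} also shows that, for klt Fano varieties of Picard number one and fixed dimension, a lower bound for the length gives no lower bound for the Fano index. The exact lengths are given in Theorem \ref{thm: construction}.

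The next two examples explain what a counterexample has to achieve, and how ours works.

\begin{ex}
The surface $\mathbb P(1,1,m)$ has length and Fano index both equal to $1+\frac 2m$. These numbers decrease, although the singularities are unbounded. In general, the length is an integer multiple of the Fano index. Hence, by the ACC for Fano indices, a bounded sequence of lengths in fixed dimension can increase strictly only if the Fano indices tend to $0$. We therefore need curves whose anticanonical degrees have a very small greatest common divisor, while no curve has small degree.
\end{ex}

\begin{ex}\label{ex: planes}
Consider a tetrahedron with vertices $v_0,v_1,v_2,v_3$, and three planes with the following equations, written as lists of values at the vertices:
$$(-1,1,1,-2)+\delta,\qquad (-1,1,8,-9)+\delta',\qquad (-1,8,8,-16)+\delta''.$$
The first two planes meet on the edge $v_0v_1$ only if $\delta=\delta'$. The last two meet on $v_0v_2$ only if $\delta'=\delta''$. The third meets a plane $(-1,1,1,-2)+\delta'''$ on $v_2v_3$ only if $\delta'''=\delta''/8$. Repeating these incidences gives a rigid chain of planes whose constant terms have arbitrarily large denominators. Nevertheless, two consecutive planes never cut out a short segment.

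We place these planes along the consecutive sides of a large polygon, so that only consecutive planes interact. The incidences force Picard number one, and the absence of short segments excludes curves of small degree.
\end{ex}

\noindent\textbf{Class groups of bounded rank}. The chain in Example \ref{ex: planes} uses more and more invariant divisors. Our second theorem shows that this is the only way in which the ACC can fail for toric varieties.

\begin{thm}\label{thm: bounded rank}
For any positive integers $n$ and $c$, the set
$$\{l(X)\mid X\text{ is a toric Fano variety},\ \dim X=n,\ \rho(X)=1,\ \rank\Cl(X)\leq c\}$$
satisfies the ACC.
\end{thm}

The case $c=1$ is the main theorem of \cite{FI13}. Theorem \ref{thm: bounded rank pairs} gives a version for pairs with DCC coefficients.

\medskip

\noindent\textbf{Further discussions}. We do not settle the conjecture of Fujino and Ishitsuka in its original $\Qq$-factorial form. By Theorem \ref{thm: bounded rank}, the varieties in Theorem \ref{thm: main} satisfy $\rank\Cl(X_i)\to\infty$. What they show is that a proof of the conjecture must use the rank of the class group, and not only the rank of the Picard group.

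Both theorems are statements about polytopes, so they hold over any algebraically closed field. In that language, Picard number one means Minkowski indecomposability. Proving indecomposability by propagating linear relations through a polytope is a classical method; see \cite{She63,McM73}. The difficulty here is to do so while all facets stay at the same lattice distance from one point and no edge becomes short.

\section{Preliminaries}

Our reference for toric varieties is \cite{CLS11}.

\subsection{Polytopes and toric varieties}

We equip $\Rr^n$ with the lattice $\Zz^n$. If $E=[v,v+\ell d]$, where $\ell>0$ and $d\in\Zz^n$ is primitive, then $|E|:=\ell$ is the \emph{lattice length} of $E$.

Let $Q\subset\Rr^n$ be an $n$-dimensional polytope with rational facet normals. The \emph{normal cone} of $Q$ at $v\in Q$ consists of the linear forms whose minimum on $Q$ is attained at $v$. These cones form the normal fan of $Q$, which defines a projective toric variety $X_Q$. Let $u_1,\dots,u_m$ be the primitive inner normals of the facets, and let $D_1,\dots,D_m$ be the corresponding invariant divisors. We use the following standard facts.

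\begin{thm}[{\cite[Chapters 4, 6, 8, and 11]{CLS11}, \cite[\S 1]{Rei83}}]\label{thm: toric facts}
Let $X=X_Q$.
\begin{enumerate}
\item We have $-K_X=\sum D_i$ and $\rank\Cl(X)=m-n$. If $K_X$ is $\Qq$-Cartier, then $X$ is klt.
\item $\Pic(X)_{\Rr}$ is the space of functions which are linear on each cone of the normal fan, modulo linear functions.
\item An $\Rr$-divisor $H=\sum h_iD_i$ is $\Rr$-Cartier and ample if and only if $\{u_i\geq -h_i\text{ for all }i\}$ is a polytope with the same normal fan as $Q$. In this case, the $H$-degrees of the invariant curves are the lattice lengths of the edges of that polytope.
\item Every curve on $X$ is rationally equivalent to a sum of invariant curves.
\end{enumerate}
\end{thm}

By (3) and (4), the length of a toric log Fano pair $(X,B)$ is the smallest lattice length of an edge of the polytope of $-(K_X+B)$.

\subsection{Fano indices}

\begin{thm}[{\cite[Corollary 1.10]{HMX14}}]\label{thm: hmx}
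Let $n$ be a positive integer and $\Gamma\subset[0,1]$ a DCC set. The Fano indices of projective lc pairs $(X,B)$ of dimension $n$, with coefficients in $\Gamma$ and with $-(K_X+B)$ ample, satisfy the ACC.
\end{thm}

\subsection{Edges of fibred polytopes}

\begin{lem}\label{lem: sections}
Let $\pi\colon Q\to Q'$ be a surjective affine map of polytopes. Suppose that we are given finitely many sections $\sigma\colon Q'\to Q$ of $\pi$, each of which is affine on every cell of a polyhedral subdivision $\mathcal T_\sigma$ of $Q'$. Assume that every vertex of every fibre of $\pi$ lies on one of these sections. Then:
\begin{enumerate}
\item Every vertex $v$ of $Q$ lies on one of the sections. Whenever $v$ lies on $\sigma$, the point $\pi(v)$ is a vertex of $\mathcal T_\sigma$.
\item Every edge of $Q$ either is an edge of a fibre of $\pi$, or contains $\sigma(\tau)$ for some $\sigma$ and some edge $\tau$ of $\mathcal T_\sigma$.
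\end{enumerate}
\end{lem}
\begin{proof}
Suppose that a face $F$ of $Q$ contains $\sigma(x)$, where $x$ lies in the relative interior of a cell $\tau$ of $\mathcal T_\sigma$. Then $F\supset\sigma(\tau)$, so $\dim\tau\leq\dim F$. A vertex of $Q$ is a vertex of its fibre, so (1) follows.

If an edge $E$ is not contained in a fibre, then each point of $E$ is a vertex of its fibre. Choose a point of $E$ whose image is not a vertex of any $\mathcal T_\sigma$. The observation above, applied to this point and to $F=E$, gives (2).
\end{proof}

\section{ACC for lengths when the class group has bounded rank}

The boundary of a toric pair is assumed to be torus invariant, with coefficients in $[0,1]$. The following lemma needs no assumption on the Picard number.

\begin{lem}\label{lem: cartier}
Let $n,m$ be positive integers and $\epsilon$ a positive real number. Then there is a positive integer $N_0$, depending only on $n,m,\epsilon$, with the following property.

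Let $(X,B)$ be a projective toric pair of dimension $n$ with at most $m$ invariant prime divisors. Assume that $H=-(K_X+B)$ is ample and that $l(X,B)\geq\epsilon$. Then $l(X,B)\leq m(n+1)$, and there is a non-zero effective Cartier divisor $M$ such that $2N_0H-M$ is pseudo-effective.
\end{lem}
\begin{proof}
Write $B=\sum b_iD_i$ and $a_i:=u_i+1-b_i$. The polytope of $H$ is $Q=\{a_i\geq 0\text{ for all }i\}$, and it contains $0$. By Carath\'eodory's theorem, $0$ is a convex combination of at most $n+1$ vertices. One of them, say $z$, has weight at least $\frac1{n+1}$. Since $a_i(0)\leq 1$, we get $a_i(z)\leq n+1$ for all $i$. Put $C:=m(n+1)$.

Let $v$ be any vertex of $Q$, let $I:=\{i\mid a_i(v)=0\}$, and let $a:=\sum_{i\in I}a_i$. The minimum of $a$ on $Q$ is attained only at $v$. Hence there is a path of edges $E_1,\dots,E_q$ from $z$ to $v$ along which $a$ strictly decreases. Let $d_e$ be the primitive vector in the direction of $E_e$.

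We have $a(z)\leq C$. The linear part of $a$ is integral, so $a$ drops by at least $|E_e|\geq\epsilon$ along $E_e$. Moreover, $0\leq a_i\leq C$ on the whole path for every $i\in I$. Therefore
\begin{equation}\label{eq: path bounds}
q\leq\frac C\epsilon,\qquad |E_e|\leq C,\qquad |u_i(d_e)|\leq\frac C\epsilon\quad(i\in I).
\end{equation}
Taking $v\neq z$, we obtain $l(X,B)\leq C$. We also have
\begin{equation}\label{eq: path relation}
a_i(z)+\sum_{e=1}^q|E_e|\,u_i(d_e)=0\qquad(i\in I).
\end{equation}

Fix $\gamma\in(0,\frac12)$ such that $\gamma(1+C^2/\epsilon^2)<1$. The polytope $Q$ has at most $2^m$ edges. By Dirichlet's approximation theorem, there is a positive multiple $N$ of $\lceil 1/\epsilon\rceil$, bounded by a constant $N_0=N_0(n,m,\epsilon)$, with the following property: each $Na_i(z)$ is within $\gamma$ of an integer $n_i$, and for each edge $E$, the number $N|E|$ is within $\gamma$ of an integer $n_E$. By \eqref{eq: path bounds} and \eqref{eq: path relation}, for $i\in I$ the integer
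$$n_i+u_i\Big(\sum_{e=1}^q n_{E_e}d_e\Big)$$
has absolute value less than $1$, hence vanishes. So $M:=\sum n_iD_i$ is principal on the affine chart of $v$. As $v$ is arbitrary, $M$ is Cartier.

Since $\gamma<\frac12$, we have $0\leq n_i\leq 2Na_i(z)$. Thus
$$0\leq M\leq 2N\sum a_i(z)D_i\sim_{\Rr}2NH.$$
Finally, choose a vertex adjacent to $z$, and a facet $\{a_i=0\}$ which contains this vertex but not $z$. Then $a_i(z)\geq\epsilon$, so $n_i\geq 1$ and $M\neq 0$.
\end{proof}

\begin{thm}\label{thm: bounded rank pairs}
Let $n,c$ be positive integers and $\Gamma\subset[0,1]$ a DCC set. Consider the projective toric pairs $(X,B)$ of dimension $n$ with coefficients in $\Gamma$, such that $-(K_X+B)$ is ample, $\rho(X)=1$, and $\rank\Cl(X)\leq c$. Their lengths satisfy the ACC.
\end{thm}
\begin{proof}
An increasing sequence is bounded below by its first term. So we may fix $\epsilon>0$ and consider only pairs of length at least $\epsilon$. Apply Lemma \ref{lem: cartier} with $m=n+c$. Since $\rho(X)=1$, the divisor $M$ is ample and $\iota(X,B)\geq\frac1{2N_0}$. Hence the positive integer $l(X,B)/\iota(X,B)$ is at most $2N_0m(n+1)$. By Theorem \ref{thm: hmx}, the lengths belong to a finite union of ACC sets.
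\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bounded rank}]
Take $\Gamma=\{0\}$ in Theorem \ref{thm: bounded rank pairs}.
\end{proof}

\section{Failure of the ACC for lengths}

In this section, $R$ is an odd positive integer and $k$ is a positive multiple of $3R$.

\subsection{A chain of planes}

Let $t=(t_1,t_2,t_3)$ be the coordinates of $\Rr^3$. Put
$$h:=t_1+t_2+t_3,\qquad t_0:=1-h,\qquad \Delta:=\{t_0,t_1,t_2,t_3\geq0\}.$$
Let $v_i$ be the vertex of $\Delta$ at which $t_i=1$.

\begin{defn}\label{defn: planes}
For $1\leq j\leq k$, define an integer $r_j$ and a linear form $F_j$ by
$$(r_j,F_j):=\begin{cases}
(1,\ t_1+t_2-2t_3)& j\equiv1\pmod 3,\\
(2,\ t_1+8t_2-9t_3)& j\equiv2\pmod 3,\\
(4,\ 8t_1+8t_2-16t_3)& j\equiv0\pmod 3.
\end{cases}$$
Put
$$\delta_j:=2^{-j}r_j,\qquad f_j:=F_j-t_0+\delta_j,\qquad \phi_j:=f_j/r_j.$$
For $1\leq j\leq k-1$, put $d_j:=\phi_j-2\phi_{j+1}$ and
$$\mathcal A_j:=\{t_0,t_1,t_2,t_3,\phi_j,\phi_{j+1},d_j\}.$$
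Let $\mathcal T_j$ be the subdivision of $\Delta$ by the zero sets of the functions in $\mathcal A_j$.
\end{defn}

Note that $F_j(1,1,1)=0$ and $\delta_j\in\{\frac12,\frac1{16},\frac1{128},\dots\}$. The table below lists values at $(v_0,v_1,v_2,v_3)$. Here $\delta=\delta_j$, and a constant is added to all four entries.
\begin{equation}\label{eq: table}
\begin{array}{c|c|c|c}
j\bmod 3& f_j& f_{j+1}& d_j\\ \hline
1&(-1,1,1,-2)+\delta&(-1,1,8,-9)+\delta&(0,0,-7,7)\\
2&(-1,1,8,-9)+\delta&(-1,8,8,-16)+\delta&(0,-\frac72,0,\frac72)\\
0&(-1,8,8,-16)+\delta&(-1,1,1,-2)+\frac\delta8&(\frac74,0,0,0)
\end{array}
\end{equation}

\begin{lem}\label{lem: incidences}
For $1\leq j\leq k-1$, there is an edge of $\Delta$ on which $f_j$ and $f_{j+1}$ are non-constant and have a common zero. For $j=1$ there are two such edges, on which the slopes of $f_1$ and $f_2$ have ratios $1:1$ and $3:17$.
\end{lem}
\begin{proof}
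In the three rows of \eqref{eq: table}, we have respectively $f_j=f_{j+1}$ on $v_0v_1$, $f_j=f_{j+1}$ on $v_0v_2$, and $f_j=8f_{j+1}$ on $v_2v_3$. In each case, $f_j$ changes sign on the edge. For $j=1$ we have $\delta=\frac12$. Then $f_1$ and $f_2$ take the values $(\frac32,-\frac32)$ and $(\frac{17}2,-\frac{17}2)$ at $(v_2,v_3)$, which gives the second edge.
\end{proof}

\begin{lem}\label{lem: uniform}
There is a constant $\epsilon_0\in(0,1)$, independent of $R$ and $k$, such that for $1\leq j\leq k-1$:
\begin{enumerate}
\item every non-zero value of a function in $\mathcal A_j$ at a vertex of $\mathcal T_j$ has absolute value at least $\epsilon_0$;
\item every edge of $\mathcal T_j$ has lattice length at least $\epsilon_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $j$ modulo $3$. Identify each affine function with the row of its values at $v_0,\dots,v_3$. Call a polynomial in $\delta$ \emph{good} if it is identically zero or does not vanish at $\delta=0$. On the set $\{\frac12,\frac1{16},\frac1{128},\dots\}$, the non-zero values of a good polynomial are bounded away from zero.

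All entries in \eqref{eq: table} are good. At $\delta=0$, the columns of the matrix with rows $f_j,f_{j+1}$ are
$$\begin{array}{c|cccc}
j\bmod 3&v_0&v_1&v_2&v_3\\ \hline
1&(-1,-1)&(1,1)&(1,8)&(-2,-9)\\
2&(-1,-1)&(1,8)&(8,8)&(-9,-16)\\
0&(-1,-1)&(8,1)&(8,1)&(-16,-2)
\end{array}$$
The only proportional columns are those of $v_0,v_1$ in the first case, those of $v_0,v_2$ in the second, and those of $v_1,v_2,v_3$ in the third. By \eqref{eq: table}, these columns are proportional for every $\delta$. So all $2\times 2$ minors of this matrix are good.

Now consider the $7\times4$ matrix whose rows are the functions in $\mathcal A_j$. The rows $t_i$ are the unit vectors. The other three rows are fixed linear combinations of $f_j$ and $f_{j+1}$. Hence each $4\times4$ minor is a constant multiple of $1$, of an entry in \eqref{eq: table}, or of one of the $2\times2$ minors above. In particular, it is good.

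A vertex $t$ of $\mathcal T_j$ is the unique common zero of three functions $a_1,a_2,a_3\in\mathcal A_j$. For any $a\in\mathcal A_j$, Cramer's rule gives
$$a(t)=\frac{\det(a_1,a_2,a_3,a)}{\det(a_1,a_2,a_3,1)}.$$
The numerator is good and the denominator is bounded. This proves (1).

The linear parts of the functions in all the sets $\mathcal A_j$ belong to a fixed finite set. Hence so do the primitive directions of the edges of all the $\mathcal T_j$. For each edge, some function in $\mathcal A_j$ vanishes at exactly one endpoint. So (2) follows from (1) after decreasing $\epsilon_0$.
\end{proof}

\subsection{A polygon}

Put
$$w_0:=(-1,-2),\qquad w_j:=(1,j)\quad(1\leq j\leq k+1),$$
$$b_j:=2^{-j}\quad(0\leq j\leq k),\qquad b_{k+1}:=\frac{1}{2^kR}.$$
We read these indices modulo $k+2$. For $0\leq j\leq k$, the vectors $w_j,w_{j+1}$ form a basis of $\Zz^2$. Let $q_j\in\Rr^2$ be the point such that $\langle w_i,q_j\rangle=-b_i$ for $i=j,j+1$.

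\begin{lem}\label{lem: polygon}
The set
$$P:=\{p\in\Rr^2\mid \langle w_j,p\rangle\geq-b_j\text{ for }0\leq j\leq k+1\}$$
is a polygon with $k+2$ sides and consecutive vertices $q_0,\dots,q_{k+1}$. It contains $0$ in its interior.
\end{lem}
\begin{proof}
For $2\leq i\leq k$, we have $b_{i-1}-2b_i+b_{i+1}=b_{i+1}>0$. So for $1\leq j\leq k$, the sequence $\langle w_i,q_j\rangle+b_i$, where $1\leq i\leq k+1$, is strictly convex. It vanishes at $i=j,j+1$, hence is positive elsewhere. Thus the inequalities with indices $1,\dots,k+1$ define a region with vertices $q_1,\dots,q_k$ and two unbounded sides.

For $1\leq j\leq k$, the affine function $i\mapsto-\langle(1,i),q_j\rangle$ is decreasing, and it is positive at $j+1\geq2$. Its value at $2$ is $\langle w_0,q_j\rangle$, which is therefore positive. Finally, $-w_0=w_2$ is a positive combination of $w_1$ and $w_{k+1}$. So the inequality with index $0$ cuts both unbounded sides and removes no vertex. The last assertion holds because all $b_j$ are positive.
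\end{proof}

\subsection{The counterexamples}

Fix $n\geq10$. Let $L$ be a positive multiple of $2^k(k-1)$ which is coprime to $R$. There are arbitrarily large such $L$, because $R$ is odd and divides $k$. Put
$$\nu_1:=n-9,\qquad\nu_2=\nu_3:=1,\qquad \alpha_i:=3(\nu_i+1)(L-1),\qquad\beta:=2(L-1).$$
We use the coordinates $(t,p,s,y)$ on $\Rr^n=\Rr^3\times\Rr^2\times\Rr^{n-7}\times\Rr^2$, where $s=(s_{i,a})$ with $1\leq i\leq3$ and $1\leq a\leq\nu_i$. For $0\leq j\leq k+1$, define the linear forms
$$x_j:=\langle w_j,p\rangle+Lb_jh,\qquad g_j:=x_j/b_j.$$
All $g_j$ are integral, and $x_j$ is integral for $j\leq k$.

\begin{defn}
Let $Q\subset\Rr^n$ be defined by the inequalities
\begin{align}
&s_{i,a}\geq0,\qquad \alpha_it_i-\textstyle\sum_a s_{i,a}\geq0 &&(1\leq i\leq3),\label{eq: S}\\
&y_1\geq0,\qquad y_2\geq0,\qquad \beta(g_j-y_2)-y_1\geq0 &&(0\leq j\leq k+1),\label{eq: Y}\\
&t_0\geq0,\qquad r_jx_j-f_j\geq0 &&(1\leq j\leq k).\label{eq: C}
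\end{align}
\end{defn}

The inequalities \eqref{eq: C} attach the $j$-th plane to the $j$-th side of the polygon. The variables $s$ and $y$ serve to make the resulting variety Fano.

\begin{thm}\label{thm: construction}
Assume that $R\geq1/\epsilon_0$, and that $L$ is sufficiently large in terms of $R$ and $k$. Then $X:=X_Q$ is a toric Fano variety of dimension $n$ and Picard number one, and
$$l(X)=\frac{L}{L-1}\cdot\frac{1-2^{2-k}}{9R},\qquad \iota(X)\leq2^{3-k}.$$
\end{thm}
\begin{proof}
Put
$$\lambda:=1-\frac1L,\qquad \ell:=\frac{1-\delta_k}{9R}.$$
Since $3\mid k$, we have $\delta_k=2^{2-k}$.

\medskip

\noindent\textbf{Step 1}. We show that $X$ is Fano, and that its anticanonical polytope is a translate of $\lambda^{-1}Q$.

\smallskip

On $Q$ we have $t\in\Delta$ and $x_j\geq0$ for all $j$, so $Q$ is bounded. Let $o$ be the point with $t_1=t_2=t_3=\frac1{3L}$, with $p=0$, and with all coordinates of $s$ and $y$ equal to $\lambda$. At $o$ we have
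$$t_0=\lambda,\qquad \alpha_it_i=(\nu_i+1)\lambda,\qquad x_j=b_j,\qquad g_j=1,\qquad f_j=r_jb_j-\lambda.$$
Also $\beta(1-\lambda)=2\lambda$. Hence every left-hand side in \eqref{eq: S}--\eqref{eq: C} takes the value $\lambda$ at $o$. In particular, $\dim Q=n$.

The linear parts of these left-hand sides are integral and primitive. This is clear except for the linear part
$$e_j:=r_jx_j-F_j-h$$
of $r_jx_j-f_j$. The coefficient of $p_1$ in $e_j$ is $r_j\in\{1,2,4\}$. If $r_j>1$, then the coefficient of $t_2$ is $r_jLb_j-9$, which is odd. So $e_j$ is primitive as well.

Thus every facet of $\lambda^{-1}(Q-o)$ has an equation $u=-1$, where $u$ is its primitive inner normal. The assertion follows from Theorem \ref{thm: toric facts}.

\medskip

\noindent\textbf{Step 2}. We describe the fibres $Q_t$ of the projection $Q\to\Delta$.

\smallskip

Put $\phi_j^+:=\max\{0,\phi_j\}$ for $1\leq j\leq k$, and $\phi_0^+=\phi_{k+1}^+:=0$. Put $g:=\min_jg_j$. Let $\Theta$ be the triangle with vertices $(0,0),(\beta,0),(0,1)$, and let $S(t)$ be the product of simplices defined by \eqref{eq: S}. Then
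$$Q_t=\{(p,s,y)\mid p\in P(t),\ s\in S(t),\ y\in g(t,p)\Theta\},$$
where
$$P(t):=\{p\mid x_j(t,p)\geq\phi_j^+(t)\text{ for all }j\}.$$
For $t=v_0$, the fibre is a point. Suppose that $t\neq v_0$. Since $0\leq\phi_j^+\leq9h$, the polygon $\frac1{Lh}P(t)$ is obtained from $P$ by changing each $b_j$ by at most $9/L$. As $L$ is large, it has the same normal fan as $P$, and it is close to $P$ uniformly in $t$.

Subdivide $P(t)$ by the rays $\Rr_{\geq0}q_j$, and call the result $\mathcal P(t)$. On the sector between $q_{j-1}$ and $q_j$, we have $g=g_j$. The ray through $q_j$ leaves $P(t)$ through the side $j$ or the side $j+1$. Therefore the vertices of $\mathcal P(t)$ are $0$ and the points $c_j(t),c_j'(t)$, for $0\leq j\leq k+1$, defined by
\begin{equation}\label{eq: corners}
\begin{aligned}
c_j(t)&:\quad x_j=\phi_j^+,\quad x_{j+1}=\phi_{j+1}^+,\\
c_j'(t)&:\quad g_j=g_{j+1}=\max\{\phi_j^+/b_j,\ \phi_{j+1}^+/b_{j+1}\}.
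\end{aligned}
\end{equation}
These two points may coincide. Both are of the form $Lh\,(q_j+O(1/L))$. At each of them, $g$ equals $\phi_j^+/b_j$ or $\phi_{j+1}^+/b_{j+1}$.

Apply Lemma \ref{lem: sections} to $Q_t\to P(t)$ and the sections
\begin{equation}\label{eq: first sections}
p\mapsto(p,s,g(t,p)\theta),
\end{equation}
where $s$ is a vertex of $S(t)$ and $\theta$ is a vertex of $\Theta$. It shows that every vertex of every $Q_t$ lies on one of the finitely many sections of $Q\to\Delta$ of the form
\begin{equation}\label{eq: second sections}
\sigma(t)=\big(t,\ c(t),\ s(t),\ g(t,c(t))\,\theta\big).
\end{equation}
Here $c$ is one of $0,c_j,c_j'$, and $s(t)$ is a vertex of $S(t)$, given by integral linear forms in $t$. We say that $\sigma$ has \emph{type $j$} if $c=c_j$ or $c=c_j'$.

The subdivisions $\mathcal T_1,\dots,\mathcal T_{k-1}$ were introduced in Definition \ref{defn: planes}. In addition, let $\mathcal T_0:=\mathcal T_1$, let $\mathcal T_k$ be the subdivision of $\Delta$ by the plane $f_k=0$, and let $\mathcal T_{k+1}$ be the trivial subdivision. We have $b_j=2b_{j+1}$ for $0\leq j\leq k-1$. Hence, by \eqref{eq: corners}, a section of type $j$ is affine on every cell of $\mathcal T_j$. The sections with $c=0$ are linear, and we use the trivial subdivision for them.

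\medskip

\noindent\textbf{Step 3}. We show that $\rho(X)=1$.

\smallskip

Let $\psi$ be a function which is linear on each normal cone of $Q$. After subtracting a linear function, we may assume that $\psi$ vanishes on the normal cone at the point $0\in Q$. This cone contains $t_1,t_2,t_3$, all $x_j$, and all forms in \eqref{eq: S} and \eqref{eq: Y}. The function $\psi_Q(u):=\min_Qu$ also vanishes on this cone, and $\psi_Q(-h)=-1$. After subtracting a multiple of $\psi_Q$, we may further assume that $\psi(-h)=0$. By Theorem \ref{thm: toric facts}(2), it remains to prove that $\psi=0$. For this, it suffices to show that $\psi(e_j)=0$ for $1\leq j\leq k$.

Let $1\leq j\leq k-1$. Let $\tau$ be an edge of $\Delta$ as in Lemma \ref{lem: incidences}, and let $t\in\tau$ be the common zero of $f_j$ and $f_{j+1}$. At the point $(t,c_j(t),0,0)\in Q$, we have
$$x_j=x_{j+1}=f_j=f_{j+1}=0.$$
So the normal cone at this point contains $x_j,x_{j+1},e_j,e_{j+1}$. It also contains the linear parts of the two functions among $t_0,\dots,t_3$ which vanish on $\tau$.

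On this cone, $\psi$ is the evaluation at some vector $\xi\in\Rr^n$. By our normalization, $x_j(\xi)=x_{j+1}(\xi)=0$, and the $t$-component of $\xi$ is parallel to $\tau$. Therefore
$$\big(\psi(e_j),\psi(e_{j+1})\big)=-\big((F_j+h)(\xi),\ (F_{j+1}+h)(\xi)\big)$$
is a multiple of the pair of slopes of $f_j$ and $f_{j+1}$ along $\tau$.

For $j=1$, this vector is a multiple of both $(1,1)$ and $(3,17)$, so $\psi(e_1)=\psi(e_2)=0$. For every $j$, the slope of $f_j$ along $\tau$ is non-zero, so $\psi(e_j)=0$ implies $\psi(e_{j+1})=0$. Hence $\psi=0$.

\medskip

\noindent\textbf{Step 4}. We find edges of $Q$ of lattice lengths $\ell$ and $1$.

\smallskip

Consider the face of $Q$ on which $t_2,t_3,x_k,x_{k+1}$, and $s$ vanish. On this face, $y=0$ and $p=Lt_1q_k$. By Step 2, the range of $t_1$ is determined by the condition $f_k\leq0$, that is,
$$0\leq t_1\leq\frac{1-\delta_k}9.$$
The pairings of $Lq_k$ with the basis $w_k,w_{k+1}$ are $-L/2^k$ and $-L/(2^kR)$. Since $L$ is coprime to $R$, the primitive vector along this edge has $t_1=R$. So the edge has lattice length $\ell$.

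Similarly, consider the face on which $t_1,t_2,x_1,x_2$, and $s$ vanish. The functions $f_1,f_2$ are negative on $v_0v_3$, and $Lq_1$ is a lattice point. So this face is an edge of lattice length $1$.

\medskip

\noindent\textbf{Step 5}. We show that $|E|\geq\ell$ for every edge $E$ of $Q$ which is not contained in a fibre $Q_t$.

\smallskip

By Lemma \ref{lem: sections}(2), $E$ contains $\sigma(\tau)$, where $\sigma$ is a section \eqref{eq: second sections} and $\tau$ is an edge of the corresponding subdivision. Call a positive integer $N$ a \emph{denominator} if $N$ times the derivative of $\sigma|_\tau$ along the primitive direction of $\tau$ is a lattice vector. In this case, $|E|\geq|\tau|/N$. The coordinates $s$ and $y$ of $\sigma|_\tau$ are integral linear forms in $(t,p)$, so only the coordinates $p$ matter.

If $c=0$, then $N=1$ is a denominator and $|\tau|=1$. If $\sigma$ has type $k+1$, then $c(t)=Lh\,q_{k+1}$ and $|\tau|=1$. Since $\det(w_{k+1},w_0)=k-1$, the point $RLq_{k+1}$ is integral. So $|E|\geq1/R>\ell$ in both cases.

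Suppose that $\sigma$ has type $j$ with $0\leq j\leq k-1$. The forms $t_1,t_2,t_3,x_j,x_{j+1}$ are lattice coordinates on $\Rr^3\times\Rr^2$. By \eqref{eq: corners}, each of $x_j$ and $x_{j+1}$ agrees on $\sigma(\tau)$ with one of
$$\phi_j^+,\qquad\phi_{j+1}^+,\qquad\tfrac12\phi_j^+,\qquad2\phi_{j+1}^+.$$
So $8$ is a denominator. By Lemma \ref{lem: uniform}(2), $|E|\geq\epsilon_0/8\geq1/(8R)>\ell$.

Finally, suppose that $\sigma$ has type $k$. Now
$$t_1,\quad t_2,\quad t_3,\quad x_k,\quad x_{k+1}-\frac{Lh}{2^kR}$$
are lattice coordinates. On $\sigma$ we have $x_k=\phi_k^+$, and $x_{k+1}$ equals $0$ or $\phi_k^+/R$. So $4R$ is always a denominator. Moreover, $R$ is a denominator whenever $\phi_k^+$ has integral slope along $\tau$. This holds if $f_k\leq0$ on $\tau$. It also holds if $t_0=0$ on $\tau$, because the coefficients of $F_k$ are divisible by $4$.

Write $\delta=\delta_k$. For $i=1,2$, the plane $f_k=0$ meets $v_0v_i$ at the point $A_i$ with $t_i=\frac{1-\delta}9$, and it meets $v_iv_3$ at the point $B_i$ with $t_3=\frac{8+\delta}{24}$. For instance, $B_1-A_1=\frac{8+\delta}{72}(5,0,3)$. The edges of $\mathcal T_k$ are as follows:
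$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\tau& v_0A_i,\ A_1A_2& A_iB_i& B_iv_3,\ B_1B_2& B_iv_i& v_0v_3,\ v_1v_2& A_iv_i\\ \hline
|\tau|&\frac{1-\delta}9&\frac{8+\delta}{72}&\frac{16-\delta}{24}&\frac{8+\delta}{24}&1&\frac{8+\delta}9\\
N&R&R&R&R&R&4R
\end{array}$$
In every column, $|\tau|/N\geq\ell$.

\medskip

\noindent\textbf{Step 6}. We show that $|E|\geq\ell$ for every edge $E$ of $Q$ which is contained in a fibre $Q_t$.

\smallskip

Here $t\neq v_0$. The endpoints of $E$ are vertices of $Q$, so Lemma \ref{lem: sections}(1) shows that $t$ is a vertex of one of $\mathcal T_0,\dots,\mathcal T_{k+1}$. More precisely, if an endpoint lies over $c_j(t)$ or $c_j'(t)$, then $t$ is a vertex of $\mathcal T_j$. In particular, $t$ belongs to a finite set which does not depend on $L$. We apply Lemma \ref{lem: sections}(2) to $Q_t\to P(t)$. There are two cases.

\medskip

\noindent\textbf{Case 1}. The edge $E$ lies over a single vertex $c$ of $\mathcal P(t)$. Then it is an edge of $S(t)\times g(t,c)\Theta$. Hence either $|E|=\alpha_it_i>0$ for some $i$, or $|E|\geq g(t,c)>0$.

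The positive numbers $\alpha_it_i$ and $g(t,0)=Lh$ exceed $1$, because $L$ is large. So we may assume that $|E|\geq g(t,c)>0$, where $c$ is $c_j(t)$ or $c_j'(t)$. By Step 2, $g(t,c)$ is at least a non-zero value of $\phi_j^+$ or $\phi_{j+1}^+$ at $t$. In particular, $j\leq k$. If $j\leq k-1$, this value is at least $\epsilon_0$ by Lemma \ref{lem: uniform}(1). If $j=k$, it is $(8+\delta_k)/4$, which is the only non-zero value of $\phi_k^+$ at a vertex of $\mathcal T_k$. So $|E|>\ell$.

\medskip

\noindent\textbf{Case 2}. The edge $E$ contains the image of an edge of $\mathcal P(t)$ under a section \eqref{eq: first sections}. These sections have integral slopes. So $|E|$ equals the lattice length of the image $[c,c']$ of $E$ in $P(t)$. The points $c,c'$ are distinct vertices of $\mathcal P(t)$. The segment $[c,c']$ is parallel to a side of $P$ or to some $q_j$, so its direction belongs to a finite set which does not depend on $L$.

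Unless $\{c,c'\}=\{c_j(t),c_j'(t)\}$ for some $j$, the distance from $c$ to $c'$ tends to infinity with $L$, and so $|E|>1$. Assume now that $\{c,c'\}=\{c_j(t),c_j'(t)\}$. Then $j\leq k$, since $c_{k+1}=c_{k+1}'$. If $j\leq k-1$, then \eqref{eq: corners} gives
$$|E|\geq\tfrac12\,|\phi_j^+(t)-2\phi_{j+1}^+(t)|>0.$$
By Lemma \ref{lem: uniform}(1), it follows that $|E|\geq\epsilon_0/2>\ell$. If $j=k$, then $|E|=\phi_k^+(t)/R>2/R>\ell$.

\medskip

\noindent\textbf{Step 7}. We compute the length and bound the Fano index.

\smallskip

By Steps 4--6, the shortest edge of $Q$ has lattice length $\ell$. By Step 1 and Theorem \ref{thm: toric facts}, $l(X)=\ell/\lambda$, which is the stated formula.

By Step 4, $X$ contains curves of anticanonical degrees $1/\lambda$ and $\ell/\lambda$. Both degrees are integer multiples of $\iota(X)$. Hence so is
$$\frac{1-9R\ell}{\lambda}=\frac{\delta_k}{\lambda}.$$
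Therefore $\iota(X)\leq\delta_k/\lambda\leq2^{3-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Fix $n\geq10$ and an odd integer $R\geq1/\epsilon_0$. For each positive multiple $k$ of $3R$, let $X^{(k)}$ be a variety given by Theorem \ref{thm: construction}. Since $L\geq2^k$, we have
$$\frac{1-2^{2-k}}{9R}<l(X^{(k)})<\frac1{9R},\qquad \iota(X^{(k)})\leq2^{3-k}.$$
So the lengths tend to $\frac1{9R}$ from below as $k\to\infty$, and the Fano indices tend to $0$. A subsequence has strictly increasing lengths.
\end{proof}

\end{document}
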